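\documentclass{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{thmA}{Theorem~\ref{thm:Gurarij}}
\newtheorem*{thmB}{Theorem~\ref{thm:Full}}
\newtheorem*{thmC}{Theorem~\ref{thm:Manifold}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cst}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{qst}{Question}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
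\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\meq}{\mathrm{meq}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Polish groups without transitive isometric actions]{On the isometry group of the Gurarij space, and other Polish groups without transitive isometric actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ben Yaacov proved that $\Aut^*(\mu)$ and $\Homeo^+[0,1]$ have no transitive continuous isometric action on a complete metric space with more than one point.
  He conjectured that the same holds for the linear isometry group of the Gurarij space, and that this space weakly eliminates metric imaginaries.
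  We prove the conjecture in a strong form: in every non-trivial continuous isometric action of this group on a complete separable metric space, the orbit equivalence relation is universal.

  We also extend both of his theorems.
  An ergodic Polish full group has no such transitive action if and only if it is of type III, and the identity component of the homeomorphism group of a closed connected manifold never has one.
  Finally, we answer in the negative his two questions relating this property to discreteness of the uniform distance.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a Polish group $G$, a \emph{complete $G$-space} is a non-empty complete metric space on which $G$ acts continuously by isometries.
This paper is concerned with the following problem.

\begin{qst}
  For which Polish groups $G$ is every transitive complete $G$-space a singleton?
  For such a group, how far from transitive must the other complete $G$-spaces be?
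\end{qst}

Melleray asked whether there are any such groups, and Ben Yaacov \cite{BY} found two: the group $\Aut^*(\mu)$ of non-singular transformations of the Lebesgue measure, and $\Homeo^+[0,1]$.
Each is Roelcke-precompact, hence the automorphism group of an $\aleph_0$-categorical metric structure, and each proof goes through weak elimination of metric imaginaries (WEMI) for that structure.
For $\Aut^*(\mu)$ this comes from stability, and for $\Homeo^+[0,1]$ from a description of all definable pseudo-distances.
Neither method applies to the Gurarij space $\bG$, and \cite[Conjecture~2.6]{BY} predicts that $\bG$ has WEMI and that its linear isometry group $\Aut(\bG)$ is a third example.
We know of no later work settling this conjecture or giving further examples.

We prove WEMI for $\bG$ in Section~\ref{sec:Imaginaries}.
This already gives the conjecture, by \cite[Theorem~2.1]{BY}, but much more is true.
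Call an orbit equivalence relation \emph{universal} if the orbit equivalence relation of every Borel action of a Polish group on a standard Borel space is Borel reducible to it.

\begin{thmA}
  Let $G = \Aut(\bG)$, let $X$ be a complete $G$-space, and let $x \in X$ be a point that is not fixed by $G$.
  Then the orbit equivalence relation of $G \curvearrowright \overline{Gx}$ is universal.
  In particular $\overline{Gx}$ contains $2^{\aleph_0}$ orbits, and every transitive complete $G$-space is a singleton.
\end{thmA}

No action can be further from transitive than this.
For comparison, $\Aut^*(\mu)$ acts minimally on the positive part of the unit sphere of $L_1(\mu)$ with just two orbits.
Along the way we describe all minimal complete $\Aut(\bG)$-spaces (Proposition~\ref{prp:Classification}).

The key step towards WEMI adapts an idea of Uspenskij \cite{Usp}.
He showed that in the Roelcke compactification of the isometry group of the Urysohn sphere, the idempotents above the identity correspond to closed subsets, and he deduced that this group is minimal and topologically simple.
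We apply the same reasoning to the semigroup attached to an imaginary.
The closest earlier elimination result we know is that of Ealy and Goldbring \cite{EG}, for finitary imaginaries in the Urysohn sphere.

Next we show that the two theorems of \cite{BY} are instances of general statements, whose proofs need neither model theory nor Roelcke-precompactness.

\begin{thmB}
  Let $G$ be an ergodic Polish full group of non-singular transformations of $\mu$.
  Then every transitive complete $G$-space is a singleton if and only if $G$ is of type III, that is, preserves no $\sigma$-finite measure equivalent to $\mu$.
\end{thmB}

\begin{thmC}
  Let $M$ be a connected manifold, and let $G$ be the closed subgroup of $\Homeo(M)$ generated by the homeomorphisms with compact support in a chart.
  Then every transitive complete $G$-space is a singleton.
\end{thmC}

The former covers $\Aut^*(\mu)$, and also the full group of any ergodic type III countable equivalence relation with its uniform topology.
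The latter covers $\Homeo^+[0,1]$, by taking $M = (0,1)$, and also $\Homeo_0(M)$ for every closed connected manifold $M$.
For surfaces these groups are not Roelcke-precompact \cite{Nuez}, so the method of \cite{BY} cannot reach them.

Lastly, \cite[Question~4.5]{BY} asks whether, for a connected Roelcke-precompact Polish group, having a non-trivial transitive complete space implies, or is implied by, having a non-discrete uniform distance.
In Section~\ref{sec:Uniform} we show that both implications fail.

Numbered references to \cite{BY} follow its arXiv version.

\section{Metric imaginaries in the Gurarij space}
\label{sec:Imaginaries}

Banach spaces are real until Section~\ref{sec:Uniform}, and $B(E)$ denotes the closed unit ball of $E$.
A Banach space $Y$ is a \emph{Gurarij space} if for all finite-dimensional $A \subseteq Y$ and $A' \supseteq A$, and all $\varepsilon > 0$, the inclusion of $A$ extends to a linear map $T\colon A' \to Y$ with $(1-\varepsilon)\|b\| \leq \|Tb\| \leq (1+\varepsilon)\|b\|$ for all $b$.

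\begin{fct}[\cite{Lusky,BYH}]
  \label{fct:Gurarij}
  Up to linear isometry there is a unique separable Gurarij space $\bG$.
  Its theory is $\aleph_0$-categorical, eliminates quantifiers, and is the model completion of the theory of Banach spaces.
\end{fct}

We work in a monster model $\bM \succeq \bG$.
In this section a \emph{subspace} is a separable closed linear subspace of $\bM$.
By Fact~\ref{fct:Gurarij}, a linear isometry between two subspaces extends to an automorphism of $\bM$, and a separable Banach space containing a subspace $U$ embeds in $\bM$ over $U$.

Metric imaginaries are as in \cite[Section~1]{BY}: they are the elements of completed quotients of $B(\bM)^\bN$ by definable pseudo-distances.
A theory has \emph{WEMI} if for every imaginary $e$ of a model there is a subset $A$ of the home sort of that model with $A \subseteq \acl^\meq(e)$ and $e \in \dcl^\meq(A)$.
We say that a subspace $A$ \emph{supports} $e$ if $e$ is definable over $B(A)$, or equivalently, if $\Aut(\bM/A)$ fixes $e$.
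An imaginary of a model is definable over a countable subset of that model, so it is supported by a subspace of it.

For a closed subspace $A$ of a Banach space $E$, and for non-negative functions $p,q$ on $E^2$, put
\[
  d_A(x,y) = \inf_{a \in A} \bigl( \|x-a\| + \|a-y\| \bigr),
  \qquad
  (p * q)(x,z) = \inf_{y \in E} \bigl( p(x,y) + q(y,z) \bigr).
\]
Thus $d_E(x,y) = \|x-y\|$.

\begin{lem}
  \label{lem:Free}
  Let $A$, $U$, $W$ be subspaces with $A \subseteq U \cap W$.
  There is $k \in \Aut(\bM/A)$ such that $\|u - kw\| = d_A(u,w)$ for all $u \in U$ and $w \in W$.
\end{lem}
\begin{proof}
  The push-out $(U \oplus_1 W)/\{(a,-a) : a \in A\}$ contains isometric copies of $U$ and $W$ which agree on $A$, and there the distance from $u$ to $w$ is $d_A(u,w)$.
  Embed it in $\bM$ over $U$, and extend the resulting embedding of $W$ to an automorphism $k$.
\end{proof}

The next lemma is the Banach space counterpart of \cite[Proposition~6.4]{Usp}.

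\begin{lem}
  \label{lem:Idempotent}
  Let $E$ be a subspace, $g \in \Aut(\bM)$, and $p(x,y) = \|x - gy\|$ for $x,y \in E$.
  If $p \geq d_E$ and $p * p = p$, then $p = d_F$, where $F = \{z \in E : gz = z\}$.
\end{lem}
\begin{proof}
  The inequality $p \leq d_F$ is the triangle inequality.
  For the other one, fix $x_0,y_0 \in E$ and $\varepsilon > 0$.
  Given $(x_n,y_n)$, let $r_n = p(x_n,y_n)$ and choose $m \in E$ with
  \[
    p(x_n,m) + p(m,y_n) \leq r_n + 2^{-n-1}\varepsilon.
  \]
  Let $(x_{n+1},y_{n+1})$ be whichever of $(x_n,m)$ and $(m,y_n)$ gives the smaller value of $p$.
  Then $r_{n+1} \leq r_n/2 + 2^{-n-2}\varepsilon$, so $r_n \to 0$.
  Applying $p \geq d_E$ to the discarded pair, we also get
  \[
    \|x_{n+1} - x_n\| + \|y_{n+1} - y_n\| \leq r_n - r_{n+1} + 2^{-n-1}\varepsilon.
  \]
  The right hand sides add up to $r_0 + \varepsilon$, so both sequences converge.
  They have the same limit $z$, since $\|x_n - y_n\| \leq r_n$.
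  Then $p(z,z) = 0$, so $z \in F$, and $\|x_0 - z\| + \|z - y_0\| \leq p(x_0,y_0) + \varepsilon$.
\end{proof}

\begin{thm}
  \label{thm:WEMI}
  Every imaginary $e$ has a least supporting subspace $F_e$, and the orbit of each vector of $F_e$ under $\Aut(\bM/e)$ is compact.
  In particular, the theory of $\bG$ has WEMI.
\end{thm}
\begin{proof}
  Let $\Gamma = \Aut(\bM/e)$, and fix a subspace $E$ supporting $e$.
  For $g \in \Aut(\bM)$ define $p_g(x,y) = \|x - gy\|$ on $E^2$, and let $\Sigma = \{p_g : g \in \Gamma\}$.
  We make four observations.

  (a) \emph{$\Sigma$ is compact for point-wise convergence.}
  Let $a$ enumerate a dense sequence in $B(E)$.
  The tuples $ga$, for $g \in \Gamma$, are exactly the realisations of $\tp(a/e)$.
  By saturation the set of types $\{\tp(a,ga) : g \in \Gamma\}$ is compact, and $p_g$ is a continuous function of $\tp(a,ga)$.

  (b) \emph{If $g \in \Aut(\bM)$ and $p_g \in \Sigma$, then $g \in \Gamma$.}
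  Say $p_g = p_h$ with $h \in \Gamma$.
  Then $x + hy \mapsto x + gy$ is a linear isometry $E + hE \to E + gE$, and it extends to an automorphism $k$.
  Both $k$ and $(kh)^{-1}g$ are the identity on $E$, so they belong to $\Gamma$, and so does $g$.

  (c) \emph{$\Sigma$ is closed under $*$.}
  Let $g,h \in \Gamma$.
  Apply Lemma~\ref{lem:Free} to $A = gE$, $U = \overline{E + gE}$ and $W = \overline{gE + ghE}$.
  Since $gE$ supports $ge = e$, the automorphism $k$ so obtained lies in $\Gamma$, and
  \[
    p_{kgh}(x,z) = \inf_{y \in E} \bigl( \|x - gy\| + \|gy - ghz\| \bigr) = (p_g * p_h)(x,z).
  \]

  (d) \emph{A subspace $A \subseteq E$ supports $e$ if and only if $d_A \in \Sigma$.}
  One direction is Lemma~\ref{lem:Free} with $U = W = E$.
  Conversely, assume that $d_A \in \Sigma$ and let $g \in \Aut(\bM/A)$.
  Lemma~\ref{lem:Free}, with $U = \overline{E + gE}$ and $W = E$, gives $k$ such that $p_k = d_A$ and
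  \[
    p_{g^{-1}k}(x,y) = \|gx - ky\| = d_A(gx,y) = d_A(x,y).
  \]
  By (b), both $k$ and $g^{-1}k$ belong to $\Gamma$, hence so does $g$.

  Now let $\Sigma^+ = \{p \in \Sigma : p \geq d_E\}$, a compact set containing $d_E$.
  For $p,q \in \Sigma^+$ we have $p * q \geq p * d_E = p$ and $p * q \geq d_E * q = q$.
  By (c), $\Sigma^+$ is therefore upward directed, and by compactness it has a greatest element $p$.
  Since $p * p \in \Sigma^+$ and $p * p \geq p$, we have $p * p = p$.
  By Lemma~\ref{lem:Idempotent}, $p = d_F$ for some subspace $F \subseteq E$, and by (d), $F$ supports $e$.
  If $A \subseteq E$ is another support, then $d_A \in \Sigma^+$, so $d_A(z,z) \leq d_F(z,z) = 0$ for $z \in F$, that is, $F \subseteq A$.

  Thus $F$ is the least support contained in $E$.
  Let $E'$ be an arbitrary support, and let $F'$ be the least support contained in $\overline{E + E'}$.
  Then $F' \subseteq E$, so $F \subseteq F' \subseteq E'$.
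  Hence $F_e = F$ is the least support of all.

  It follows that $F_e$ is $\Gamma$-invariant.
  For $z \in B(F_e)$, the set $\Gamma z$ of realisations of $\tp(z/e)$ is therefore separable.
  It is closed, and if it were not totally bounded then by saturation it would contain an uncountable $\varepsilon$-separated set for some $\varepsilon > 0$.
  So it is compact, and $B(F_e) \subseteq \acl^\meq(e)$.
  Finally, if $e$ is an imaginary of some model, then $F_e$ is contained in that model by minimality.
\end{proof}

\section{Complete $\Aut(\bG)$-spaces}
\label{sec:Gurarij}

Throughout this section $G = \Aut(\bG)$.
A complete $G$-space is \emph{minimal} if its orbits are dense; every orbit closure in a complete $G$-space is minimal.
A \emph{morphism} is a continuous equivariant map.
For $e \in \bG^\meq$ let $[e]$ be the set of realisations of its type in $\bG^\meq$.
The following holds for every $\aleph_0$-categorical structure.

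\begin{fct}[{\cite[Proposition~1.11 and Fact~1.12]{BY}, using \cite{BYM}}]
  \label{fct:Spaces}
  Up to isomorphism, the minimal complete $G$-spaces are the sets $[e]$ for $e \in \bG^\meq$.
  If $e \in \dcl^\meq(a)$, there is a morphism $[a] \to [e]$ sending $a$ to $e$.
  An injective morphism between minimal complete $G$-spaces is bijective, and uniformly continuous in both directions.
\end{fct}

Let $F$ be a separable Banach space, and let $\Emb(F,\bG)$ be the space of linear isometric embeddings $F \to \bG$, with point-wise convergence.
By quantifier elimination it can be identified with $[a]$, where $a$ enumerates a dense sequence in the unit ball of a copy of $F$ in $\bG$.
Let $K$ be a group of linear isometries of $F$ which is compact for point-wise convergence.
Choose a compact $K$-invariant set $C \subseteq F$ with dense linear span.
The distance $\max_{v \in C} \|iv - i'v\|$ on $\Emb(F,\bG)$ is compatible, complete, and invariant under both $G$ and $K$, so $\Emb(F,\bG)/K$ is a minimal complete $G$-space.

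\begin{prp}
  \label{prp:Classification}
  Every minimal complete $G$-space $X$ is isomorphic to $\Emb(F,\bG)/K$ for some such $F$ and $K$.
\end{prp}
\begin{proof}
  We may assume that $X = [e]$.
  Let $F = F_e \subseteq \bG$ and $\Gamma = \Aut(\bM/e)$.
  By Fact~\ref{fct:Spaces} there is a morphism $\pi\colon \Emb(F,\bG) \to X$ sending the inclusion to $e$.
  With $a$ as above, we have $\tp\bigl(ia,\pi(i)\bigr) = \tp(a,e)$ for $i$ in the orbit of the inclusion, hence for all $i$ by density.
  Thus some automorphism $\sigma$ of $\bM$ extending $i$ satisfies $\sigma e = \pi(i)$, and since $F$ supports $e$, all of them do.

  Let $K = \{\sigma\rest_F : \sigma \in \Gamma\}$.
  This is the set of surjective linear isometries $k$ of $F$ with $\pi(k) = e$, so it is a closed group of isometries.
  Its orbits are compact by Theorem~\ref{thm:WEMI}, so $K$ is compact.
  If $\sigma,\sigma'$ extend $i,i'$, then $\pi(i) = \pi(i')$ if and only if $\sigma^{-1}\sigma' \in \Gamma$, if and only if $i' \in iK$.
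  So $\pi$ induces an injective morphism $\Emb(F,\bG)/K \to X$, and Fact~\ref{fct:Spaces} concludes the proof.
\end{proof}

To tell embeddings apart we use, for a unit vector $v$ of a Banach space $Y$, the weak$^*$ compact convex set
\[
  D_Y(v) = \{\lambda \in B(Y^*) : \lambda(v) = 1\}.
\]
The vector $v$ is \emph{smooth} if this set is a singleton.
A functorial construction of $\bG$ over a given space appears in \cite{BYUniv}.
We need a different one, which leaves the sets $D(v)$ unchanged.

\begin{cst}
  For a non-empty compact metrisable space $Z$, let $M(Z)$ be $B\bigl(C(Z)^*\bigr)$ with the weak$^*$ topology.
  Put $Z_0 = Z$ and $Z_{n+1} = Z_n \sqcup M(Z_n)$.
  Define a linear isometric embedding $j_n\colon C(Z_n) \to C(Z_{n+1})$ by
  \[
    (j_n f)(z) = f(z) \quad (z \in Z_n), \qquad (j_n f)(m) = (1 - 2^{-n-1})\, m(f) \quad \bigl(m \in M(Z_n)\bigr).
  \]
  Let $Y(Z)$ be the completion of the direct limit, and regard each $C(Z_n)$ as a subspace of it.
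  A homeomorphism $Z \to Z'$ induces a linear isometry of $Y(Z)$ onto $Y(Z')$ extending the one of $C(Z)$ onto $C(Z')$.
\end{cst}

\begin{lem}
  \label{lem:Construction}
  The space $Y = Y(Z)$ is a separable Gurarij space, and every functional of norm one on $C(Z)$ has a unique extension of norm one to $Y$.
\end{lem}
\begin{proof}
  A functional on $C(Z_{n+1})$ is a pair of measures $(\alpha,\beta)$, on $Z_n$ and on $M(Z_n)$, and its norm is $\|\alpha\| + \|\beta\|$.
  Its restriction to $j_n C(Z_n)$ has norm at most $\|\alpha\| + (1 - 2^{-n-1})\|\beta\|$.
  If both norms equal one, then $\beta = 0$ and $\alpha$ is the restriction.
  The second assertion follows by induction and density.

  For the first, let $A \subseteq Y$ and $A' \supseteq A$ be finite-dimensional, fix a linear projection $P\colon A' \to A$, and let $\varepsilon > 0$.
  For large $n$ we have $2^{-n-1} \leq \varepsilon$, and there is a linear contraction $S\colon A \to C(Z_n)$ with $\|Sa - a\| \leq \varepsilon\|a\|$.
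  For $z \in Z_{n+1}$ define $\alpha_z \in B(A^*)$ by $\alpha_z(a) = (j_n Sa)(z)$.
  The sets
  \[
    W_\beta = \bigl\{ z \in Z_{n+1} : \|\alpha_z - \beta\rest_A\| < 3\varepsilon \bigr\}, \qquad \beta \in B(A'^*),
  \]
  are open, and they cover $Z_{n+1}$ by Hahn--Banach.
  Each $W_\beta$ is infinite.
  Indeed, extend $\beta\rest_A$ to some $\lambda \in B(Y^*)$ and let $m \in M(Z_n)$ be the restriction of $\lambda$ to $C(Z_n)$.
  Then $\|\alpha_m - \beta\rest_A\| \leq 2\varepsilon$, so $W_\beta$ meets $M(Z_n)$, which has no isolated points.

  Choose $\beta_1,\ldots,\beta_r \in B(A'^*)$ such that $\max_l |\beta_l(b)| \geq (1-\varepsilon)\|b\|$ for all $b \in A'$, and choose distinct points $z_l \in W_{\beta_l}$.
  A partition of unity yields a continuous map $\beta\colon Z_{n+1} \to B(A'^*)$ with $\beta(z_l) = \beta_l$ for all $l$ and $\|\alpha_z - \beta(z)\rest_A\| \leq 3\varepsilon$ for all $z$.
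  Define $T\colon A' \to C(Z_{n+1})$ by $(Tb)(z) = \beta(z)(b)$.
  Then $(1-\varepsilon)\|b\| \leq \|Tb\| \leq \|b\|$ on $A'$, and $\|Ta - a\| \leq 4\varepsilon\|a\|$ on $A$.
  The map $T + P - TP$ extends the inclusion of $A$ and is within $4\varepsilon\|P\|$ of $T$.
  Since $\varepsilon$ is arbitrary, $Y$ is a Gurarij space.
\end{proof}

Let $I$ be the Hilbert cube, and let $\cC$ be the compact space of its non-empty closed connected subsets, with the Hausdorff distance.

\begin{fct}[Chang and Gao \cite{CG}, building on Zielinski \cite{Ziel}]
  \label{fct:Continua}
  Every orbit equivalence relation of a Borel action of a Polish group on a standard Borel space is Borel reducible to the relation of homeomorphism on $\cC$.
\end{fct}

\begin{fct}[Burgess \cite{Burgess}]
  \label{fct:Burgess}
  Let a Polish group act continuously on a Polish space, and let $P$ be an invariant Borel set.
  If the orbits in $P$ are the fibres of a Borel map to a Polish space, then some Borel set meets each of them exactly once.
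\end{fct}

\begin{thm}
  \label{thm:Gurarij}
  Let $G = \Aut(\bG)$, let $X$ be a complete $G$-space, and let $x \in X$ be a point that is not fixed by $G$.
  Then the orbit equivalence relation of $G \curvearrowright \overline{Gx}$ is universal.
  In particular $\overline{Gx}$ contains $2^{\aleph_0}$ orbits, and every transitive complete $G$-space is a singleton.
\end{thm}
\begin{proof}
  By Proposition~\ref{prp:Classification} we may assume that $\overline{Gx} = \Emb(F,\bG)/K$, with $F \neq 0$.
  For closed non-empty $Q \subseteq I$ let $Z(Q) = B(F^*) \times Q$ and $Y_Q = Y\bigl(Z(Q)\bigr)$.
  We regard $F$ as a subspace of $C\bigl(Z(Q)\bigr) \subseteq Y_Q$, by letting $v(\varphi,q) = \varphi(v)$.
  For $Q \in \cC$ choose a surjective linear isometry $\theta_Q\colon Y_Q \to \bG$, which exists by Lemma~\ref{lem:Construction}, and let $i_Q = \theta_Q\rest_F$.
  We show that $Q \mapsto i_Q K$ reduces homeomorphism to orbit equivalence, and then that it can be made Borel.
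  By Fact~\ref{fct:Continua} this will suffice.

  A homeomorphism $Q \to Q'$ induces a linear isometry $h$ of $Y_Q$ onto $Y_{Q'}$ which is the identity on $F$.
  Then $g = \theta_{Q'} h \theta_Q^{-1} \in G$ satisfies $g i_Q = i_{Q'}$.

  For the converse, let $v$ be a smooth unit vector of $F$, which exists by Mazur's theorem \cite{Mazur}, and let $D_F(v) = \{\varphi\}$.
  By Lemma~\ref{lem:Construction}, restriction is an affine homeomorphism from $D_{Y_Q}(v)$ onto $D_{C(Z(Q))}(v)$.
  The latter set consists of the signed measures $v \cdot m$, where $m$ is a probability measure on
  \[
    \{z \in Z(Q) : |v(z)| = 1\} = \{\pm\varphi\} \times Q.
  \]
  So the extreme points of $D_\bG(i_Q v)$ form a space homeomorphic to $Q \sqcup Q$, for every smooth $v$.
  Assume now that $g i_Q = i_{Q'} k$, with $g \in G$ and $k \in K$.
  Then $D_\bG(i_Q v)$ and $D_\bG(i_{Q'} kv)$ are affinely homeomorphic, and $kv$ is smooth in $F$ as well.
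  Hence $Q \sqcup Q \cong Q' \sqcup Q'$, and by connectedness $Q \cong Q'$.

  It remains to choose the $\theta_Q$ in a Borel fashion.
  Identifying measures on a closed set with measures on the ambient space supported there, we view $Z(Q)_n$ as a closed subset of $Z(I)_n$.
  The restriction maps $C\bigl(Z(I)_n\bigr) \to C\bigl(Z(Q)_n\bigr)$ are surjective and commute with the $j_n$; denote them all by $y \mapsto y^Q$.
  The set $\{(Q,z) : z \in Z(Q)_n\}$ is closed, by induction on $n$.
  For the induction step, a function whose support misses $Z(Q)_n$ vanishes on $Z(Q')_n$ for all $Q'$ near $Q$; so if $Q_l \to Q$, any limit of measures $m_l \in M\bigl(Z(Q_l)_n\bigr)$ is supported on $Z(Q)_n$.
  It follows that $Q \mapsto \|y^Q\|$ is upper semi-continuous for each $y \in \bigcup_n C\bigl(Z(I)_n\bigr)$.

  Fix a dense sequence $(y_l)$ in this union which includes a dense subset of $F$.
  Let $P \subseteq \cC \times \bG^\bN$ consist of all $\bigl(Q,(x_l)\bigr)$ such that $(x_l)$ is dense in $\bG$ and $\|\sum c_l x_l\| = \|\sum c_l y_l^Q\|$ for every finite rational sequence $(c_l)$.
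  This is a $G$-invariant Borel set, and its points over $Q$ code the surjective linear isometries $Y_Q \to \bG$, through $y_l^Q \mapsto x_l$.
  The projection $P \to \cC$ is thus surjective, and its fibres are the $G$-orbits.
  By Fact~\ref{fct:Burgess} it has a Borel section.
  For the corresponding isometries $\theta_Q$, the map $Q \mapsto i_Q$ is Borel.
\end{proof}

\section{Two lemmas on isometric actions}
\label{sec:Lemmas}

The rest of the paper is independent of the preceding sections.
The proofs of Theorems~\ref{thm:Full} and~\ref{thm:Manifold} have the same two steps.
Completeness produces a point whose stabiliser contains all elements supported in some region, and transitivity then forces this region to be everything.

\begin{lem}
  \label{lem:Compression}
  Let $G$ be a Polish group, and let $L_0 \geq L_1 \geq \cdots$ be subgroups such that every identity neighbourhood contains some $L_n$.
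  Assume that there are $t_n \in L_n$ with $t_n^{-1} L_{n+1} t_n \subseteq L_{n+2}$ for all $n$.
  Then $L_1$ has a fixed point in every complete $G$-space $X$.
\end{lem}
\begin{proof}
  Let $g_n = t_0 t_1 \cdots t_{n-1}$ and $y \in X$.
  For $m > n$ we have $g_n^{-1} g_m \in L_n$, so $(g_n y)$ is a Cauchy sequence; let $x$ be its limit.
  If $g \in L_1$, then $g_n^{-1} g g_n \in L_{n+1}$, so $d(gx,x) = \lim d(g_n^{-1} g g_n y, y) = 0$.
\end{proof}

The second lemma is a sequential form of one half of \cite[Lemma~5.3]{BY}.

\begin{lem}
  \label{lem:Effros}
  Let $X$ be a transitive complete $G$-space, with $G$ Polish, and let $H$ be the stabiliser of $x \in X$.
  If $h_n \in H$ and $v_n \to 1$ in $G$, then $h_n v_n = u_n k_n$ for some $u_n \to 1$ and $k_n \in H$.
\end{lem}
\begin{proof}
  We have $d(h_n v_n x, x) = d(v_n x, x) \to 0$.
  Since $X$ is Polish, the orbit map $g \mapsto gx$ is open by Effros's theorem \cite{Effros}.
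  So there are $u_n \to 1$ with $u_n x = h_n v_n x$.
\end{proof}

\section{The case of full groups}
\label{sec:Full}

Let $\mu$ be the Lebesgue measure on $[0,1]$; sets and maps are taken modulo null sets.
For $g \in \Aut^*(\mu)$ let $g' = dg_*\mu/d\mu$.
The group $\Aut^*(\mu)$ acts isometrically on $L_1(\mu)$ by $g \cdot f = g' \cdot (f \circ g^{-1})$, and it carries the Polish topology of point-wise convergence for this action.
Its action on the measure algebra is jointly continuous.

\begin{dfn}
  A subgroup $G \leq \Aut^*(\mu)$ is \emph{full} if it contains every element of $\Aut^*(\mu)$ that agrees with some element of $G$ on each piece of a countable partition.
  A \emph{Polish full group} is a full group equipped with a Polish group topology such that the inclusion in $\Aut^*(\mu)$ is continuous, and such that $g_n \to 1$ whenever $\mu(\supp g_n) \to 0$.
  It is of \emph{type III} if it is ergodic and preserves no $\sigma$-finite measure equivalent to $\mu$.
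  We write $G_A = \{g \in G : \supp g \subseteq A\}$, which is a closed subgroup.
\end{dfn}

Closed full subgroups of $\Aut^*(\mu)$ are Polish full groups.
So are the full groups of non-singular countable equivalence relations, with the uniform topology.
Two sets are \emph{$G$-equivalent} if there is a bijection between them which agrees with an element of $G$ on each piece of a countable partition.

\begin{fct}[Hopf; see \cite{HO}]
  \label{fct:Hopf}
  Let $G \leq \Aut^*(\mu)$ be ergodic.
  If $G$ preserves a $\sigma$-finite measure $\nu$ equivalent to $\mu$, then any two sets of the same $\nu$-measure are $G$-equivalent.
  If it preserves no such measure, then any two non-null sets are $G$-equivalent.
\end{fct}

This is usually stated for countable groups.
The general case follows by passing to a countable dense subgroup, since the stabiliser of a set, or of a measure $\nu$ as above, is closed in $\Aut^*(\mu)$.
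For $\nu$, this is because $\nu$ is lower semi-continuous on the measure algebra.

In a type III full group, then, any two disjoint non-null sets are exchanged by an involution supported on their union.
Also, if $A,B \subseteq C$ and all of $A$, $B$, $C \setminus A$, $C \setminus B$ are non-null, then some element of $G_C$ sends $A$ to $B$.
The following lemma is of a classical kind (compare \cite{Keane,Fathi}), and in type III it has a short proof.

\begin{lem}
  \label{lem:Involutions}
  Let $G$ be a Polish full group of type III.
  Then each $G_A$ is topologically generated by its involutions, and $G$ is connected.
\end{lem}
\begin{proof}
  Let $N$ be the closed subgroup generated by the involutions of $G_A$, and let $1 \neq g \in G_A$.
  Choose a non-null $D \subseteq A$ disjoint from $gD$, and let $s$ be the involution supported on $D \cup gD$ that agrees with $g$ on $D$.
  Then $sg \in G_{A \setminus D}$.
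  Choose non-null $D_n \subseteq D$ with $\mu(D_n) \to 0$, and involutions $s_n \in G_A$ exchanging $A \setminus D$ and $D_n$.
  The elements $s_n s g s_n \in NgN$ are supported in $D_n$, so they tend to $1$.
  Since $N$ is closed and normal in $G_A$, it follows that $g \in N$.

  The support of an involution $s$ can be written as $D \sqcup sD$.
  Restricting $s$ to $D_t \cup sD_t$, where $D_t = D \cap [0,t]$, gives a continuous path from $1$ to $s$.
  Hence $G$ is connected.
\end{proof}

\begin{thm}
  \label{thm:Full}
  Let $G$ be an ergodic Polish full group.
  Then every transitive complete $G$-space is a singleton if and only if $G$ is of type III.
\end{thm}
\begin{proof}
  Assume first that $G$ preserves a $\sigma$-finite measure $\nu$ equivalent to $\mu$, and fix $0 < c < \nu([0,1])$.
  The sets of $\nu$-measure $c$, with the distance $\nu(A \mathbin{\triangle} B)$, form a complete metric space with more than one point, on which $G$ acts by isometries.
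  The action is continuous: if $g_n \to 1$ then $\mu(A \setminus g_n A) \to 0$, so $\nu(A \mathbin{\triangle} g_n A) = 2\nu(A \setminus g_n A) \to 0$.
  It is transitive by Fact~\ref{fct:Hopf}, applied to two such sets and to their complements.

  Now let $G$ be of type III, and let $X$ be a transitive complete $G$-space.
  Put $C_n = [0,2^{-n}]$, and choose $t_n \in G_{C_n}$ with $t_n C_{n+2} = C_{n+1}$.
  By Lemma~\ref{lem:Compression}, $G_{C_1}$ fixes some $x \in X$.
  Let $H$ be the stabiliser of $x$, and call a set $A$ \emph{good} if $G_A \subseteq H$.
  By Lemma~\ref{lem:Involutions}, it is enough for this that $H$ contain the involutions of $G_A$.

  If $A$ and $B$ are good and $A \cap B$ is non-null, then $A \cup B$ is good.
  Indeed, an involution in $G_{A \cup B}$ is a finite product of involutions, each of which lies in $G_A$, or lies in $G_B$, or is supported on $D \cup D'$ for some non-null $D \subseteq A \setminus B$ and $D' \subseteq B \setminus A$.
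  One of the last kind is conjugated into $G_B$ by the involution of $G_A$ that exchanges $D$ with $A \cap B$ and fixes all other points.

  The union $A$ of an increasing sequence of good sets $A_n$ is good, because an involution $s \in G_A$ is the limit of its restrictions to $A_n \cap sA_n$.
  So there is a largest good set $A \supseteq C_1$, and every good set that meets $A$ is contained in it.
  For $k \in H$, both $kA$ and $k^{-1}A$ are good, whence
  \begin{equation}
    \label{eq:Block}
    kA = A \quad \text{or} \quad kA \cap A = \varnothing.
  \end{equation}

  Assume that $A$ is not conull.
  Fix $C \subseteq A$ with $0 < \mu(C) < \mu(A)$.
  Choose non-null proper subsets $B_n \subseteq A$ and non-null sets $D_n$ disjoint from $A$, whose measures tend to $0$.
  Let $v_n$ be an involution exchanging $B_n$ and $D_n$ and supported on their union, so $v_n \to 1$.
  Choose $h_n \in G_A \subseteq H$ with $h_n(A \setminus B_n) = C$.
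  Then $h_n v_n A = C \cup D_n$.
  Writing $h_n v_n = u_n k_n$ as in Lemma~\ref{lem:Effros}, we obtain
  \[
    k_n A = u_n^{-1}(C \cup D_n) \to C,
  \]
  which contradicts \eqref{eq:Block}.
  Therefore $A$ is conull, $H = G$ and $X = \{x\}$.
\end{proof}

\section{The case of homeomorphism groups}
\label{sec:Manifold}

Manifolds are second countable, without boundary, and of dimension $d \geq 1$.
A \emph{chart} is an open set homeomorphic to $\bR^d$.
We equip $\Homeo(M)$ with the compact-open topology, which is Polish, and write $\Homeo_c(U)$ for the group of homeomorphisms whose support is a compact subset of $U$.
When $M$ is closed, the group $G$ below is the identity component $\Homeo_0(M)$, by \cite{EK}.
When $M = (0,1)$ it is $\Homeo^+[0,1]$.

\begin{thm}
  \label{thm:Manifold}
  Let $M$ be a connected manifold, and let $G$ be the closed subgroup of $\Homeo(M)$ generated by the groups $\Homeo_c(U)$, where $U$ ranges over the charts.
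  Then every transitive complete $G$-space is a singleton.
\end{thm}
\begin{proof}
  Let $X$ be a transitive complete $G$-space.
  Once a chart has been identified with $\bR^d$, write $B_r$ for the open ball of radius $r$ about the origin.
  In some chart, let $L_n = \Homeo_c(B_{2^{-n}})$, and let $t_n \in L_n$ be a radial map sending $B_{2^{-n-2}}$ onto $B_{2^{-n-1}}$.
  By Lemma~\ref{lem:Compression}, $L_1$ fixes some $x \in X$.
  Let $H$ be the stabiliser of $x$, and call a chart $U$ \emph{good} if $\Homeo_c(U) \subseteq H$.

  Let $q$ be a point of a good chart.
  Since $\Homeo_c(U)$ is transitive on $U$, the orbit $Hq$ is a union of good charts, and in particular it is open.
  It is also closed.
  Indeed, let $q_n \in Hq$ converge to $p$.
  There are $v_n \in G$, supported in balls shrinking to $p$, with $v_n p = q_n$ for large $n$, and there are $h_n \in H$ with $h_n q_n = q$.
  Write $h_n v_n = u_n k_n$ as in Lemma~\ref{lem:Effros}.
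  For large $n$ we have $k_n p = u_n^{-1} q \in Hq$, so $p \in Hq$.
  Thus $Hq = M$, and the good charts cover $M$.

  It remains to show that an arbitrary chart $U = \bR^d$ is good.
  Let $R > 0$ be the supremum of all $r$ such that $B_r$ is good, and assume that $R < \infty$.
  Then $B_R$ is good.
  Choose finitely many smooth functions $\varphi_l \geq 0$ on $U$, each compactly supported in a good chart, such that $\sum \varphi_l > 0$ on the sphere of radius $R$.
  After multiplying the $\varphi_l$ by a small constant, each map $w \mapsto (1 - \varphi_l(w))w$ is a homeomorphism belonging to $H$, and it either fixes a given point or decreases its norm.
  Their product $h \in H$ sends $\overline{B_R}$ into $B_R$, and hence sends $B_{R'}$ into $B_R$ for some $R' > R$.
  Then $\Homeo_c(B_{R'}) \subseteq h^{-1} \Homeo_c(B_R) h \subseteq H$, a contradiction.
  So all charts are good, $H = G$ and $X = \{x\}$.
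\end{proof}

\section{Two answers regarding discrete uniform distance}
\label{sec:Uniform}

The \emph{uniform distance} on a Polish group $G$ is $d_u(g,h) = \sup_{f \in G} d_L(gf,hf)$, where $d_L$ is a bounded compatible left-invariant distance.
Since $d_u(g,1) = \sup_f d_L(f^{-1}gf,1)$, it is discrete if and only if some identity neighbourhood contains no conjugacy class other than $\{1\}$.

For a group $G$ of isometries of a complete metric space $X$, let $X \sslash G$ be the space of orbit closures.
It is complete for the distance between sets.

\begin{fct}[{\cite[Theorem~2.4]{BYT}}]
  \label{fct:RP}
  Let $X$ be a complete separable metric space, and let $G$ be a closed subgroup of its isometry group.
  If $X^n \sslash G$ is compact for all $n$, then $G$ is Roelcke-precompact.
\end{fct}

Fix $0 < \lambda < 1$ and define
\[
  N_\lambda = \{g \in \Aut^*(\mu) : g' \in \lambda^\bZ \text{ a.e.}\},
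  \qquad
  G_\lambda = \{g \in \Aut^*(\mu) : g' \in c\lambda^\bZ \text{ a.e., for some constant } c > 0\}.
\]
By the chain rule these are groups, and $\chi(g) = c\lambda^\bZ$ defines a homomorphism from $G_\lambda$ to the circle $\bR_{>0}/\lambda^\bZ$, with kernel $N_\lambda$.
It is modelled on the familiar module homomorphism of type III$_\lambda$ ergodic theory (see \cite{HO}).
The map $g \mapsto g' = g \cdot \bone$ is continuous into $L_1(\mu)$.
Passing to subsequences that converge almost everywhere, we see that both groups are closed and that $\chi$ is continuous.

\begin{lem}
  \label{lem:Lambda}
  The group $N_\lambda$ is a Polish full group of type III, and $\chi$ is surjective.
  Moreover, $B\bigl(L_1(\mu)\bigr)^n \sslash N_\lambda$ is compact for all $n$.
\end{lem}
\begin{proof}
  Fullness is clear.
  Call a \emph{weight} on a set $A$ an integrable function $w\colon A \to \lambda^\bZ$, and call $\int_A w \, d\mu$ its \emph{mass}.
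  A non-null set carries weights of every positive mass, as one sees by mixing two consecutive powers of $\lambda$.
  If $(A,w)$ and $(\tilde A,\tilde w)$ have the same mass, there is an isomorphism of measure spaces $(A,w\mu) \to (\tilde A,\tilde w\mu)$, and its derivative with respect to $\mu$ takes values in $\lambda^\bZ$.
  Gluing such maps we obtain:
  \begin{itemize}
  \item[($\dagger$)] Let $(A_l)$ and $(\tilde A_l)$ be finite partitions of $[0,1]$ into non-null sets, carrying weights $w_l$ and $\tilde w_l$ of equal masses.
    Then some $g \in N_\lambda$ satisfies $g \cdot (w_l \bone_{A_l}) = \tilde w_l \bone_{\tilde A_l}$ for all $l$.
  \end{itemize}
  In particular $N_\lambda$ is transitive on the sets that are neither null nor conull, so it is of type III.
  Given $c > 0$, let $w$ be a weight of mass $1/c$ on $[0,1]$.
  An isomorphism $g$ from $\mu$ to $cw\mu$ has $g' = cw$, so $\chi$ is surjective.

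  For the last assertion it suffices to show that, for each $\varepsilon > 0$, finitely many orbits come within $\varepsilon(1 + 1/\lambda)$ of every point of the unit ball of $L_1(\mu;\bR^n)$.
  Fix an $\varepsilon$-net $c_1,\ldots,c_r$ in the unit ball of $\bR^n$, and let $\|f\| \leq 1$.
  On the support of $f$ write $f = w\varphi$, where $w$ takes values in $\lambda^\bZ$ and $\lambda < |\varphi| \leq 1$.
  Then $w$ is a weight of mass at most $1/\lambda$, and $f$ is within $\varepsilon/\lambda$ of a function $\sum_l c_l w \bone_{A_l}$, with the $A_l$ disjoint.
  At the cost of a further error $\varepsilon$, shrink the $A_l$ so that each mass $\int_{A_l} w \, d\mu$ is a multiple of $\varepsilon/r$ and $\bigcup A_l$ is not conull.
  By ($\dagger$), the orbit of the resulting function depends only on these masses, for which there are finitely many possibilities.
\end{proof}

By Fact~\ref{fct:RP} and Theorem~\ref{thm:Full}, each $N_\lambda$ is thus another Roelcke-precompact group all of whose transitive complete spaces are singletons.
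The two counterexamples both contain it.

\begin{thm}
  \label{thm:Uniform}
  The following Polish groups are connected and Roelcke-precompact.
  \begin{enumerate}
  \item The group $G_\lambda$.
    Its uniform distance is discrete, and it acts transitively by rotations on the circle.
  \item The group $J$ of surjective linear isometries of the complex space $L_1(\mu;\mathbf{C})$.
    Its uniform distance is not discrete, and every transitive complete $J$-space is a singleton.
  \end{enumerate}
\end{thm}
\begin{proof}
  Each group is a closed group of isometries of the unit ball of real or complex $L_1(\mu)$, and contains $N_\lambda$.
  So both are Roelcke-precompact, by Lemma~\ref{lem:Lambda} and Fact~\ref{fct:RP}.

  (i) The group $G_\lambda$ acts continuously and transitively on the circle through $\chi$.
  By the open mapping theorem $G_\lambda/N_\lambda$ is the circle, and $N_\lambda$ is connected by Lemma~\ref{lem:Involutions}, so $G_\lambda$ is connected.
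  Let $C = [0,1/2]$, and consider the identity neighbourhood $U = \{u \in G_\lambda : \mu(uC \cap C) > 1/4\}$.
  If $g \neq 1$, there is a non-null set $A$ disjoint from $gA$, and by ($\dagger$) there is $f \in N_\lambda$ with $fC = A$.
  Then $f^{-1}gfC$ is disjoint from $C$, so $f^{-1}gf \notin U$.
  Hence the uniform distance is discrete.

  (ii) By the Banach--Lamperti theorem \cite{Lamperti}, $J = T \rtimes \Aut^*(\mu)$, where $T = L_0(\mu;\bT)$ is the group of multiplications by unimodular functions.
  Both factors are connected, so $J$ is too.
  The scalars $\bT$ are central, so the uniform distance is not discrete.

  Let $X$ be a transitive complete $J$-space.
  Then $X \sslash T$ is a transitive complete $\Aut^*(\mu)$-space, hence a singleton by Theorem~\ref{thm:Full}.
  In other words, the $T$-orbits are dense in $X$.
  For $t \in T$, the continuous function $y \mapsto d(ty,y)$ is $T$-invariant because $T$ is abelian, so it is a constant $\ell(t)$.
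  The function $\ell$ is continuous and invariant under conjugation by $J$.
  If $t$ equals $1$ on a non-null set, then it has conjugates that differ from $1$ only on arbitrarily small sets, so $\ell(t) = 0$.
  Every element of $T$ is a product of two such elements.
  Therefore $T$ acts trivially, and since its orbits are dense, $X$ is a singleton.
\end{proof}

\end{document}
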